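# Thermodynamic stability of Reissner-Nordström-anti-de Sitter black holes in a cavity without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In York's formalism the stability of a charged black hole in a cavity is read off from a reduced action that assumes spherical symmetry. We remove this assumption. Take any dimension $d\ge4$, any $\Lambda\le0$, any nonextremal Reissner-Nordström-anti-de Sitter black hole and any cavity radius. We prove that every nearby configuration obeying the constraints has at least the energy of the spherical black hole with the same area and charge, with equality only for that black hole. The result is nonlinear, and the electric flux need not be uniform on the wall. Consequently, solutions with positive heat capacity are strict local minima of the action with no symmetry imposed, and no nonspherical solution branches off the spherical ones. The condition on $\Lambda$ is sharp: for every $\Lambda>0$ and $d\ge4$ there are black holes that locally minimize the reduced action but are unstable to a dipole deformation.

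## I. Introduction

The Euclidean approach to black hole thermodynamics [1,2] acquires well defined ensembles when the black hole is placed in a finite cavity. In the method of York and collaborators [3,4] one solves the constraints for spherical geometries. This leaves a reduced action depending on a few parameters, whose local minima are declared stable.

Braden *et al.* [5] applied the method to charged black holes. Peça and Lemos [6] added a negative cosmological constant in four dimensions and located the stable solutions numerically. Higher dimensions were treated without charge in [7] and with $\Lambda=0$ in [8]. Recently Borsboom *et al.* [9] analyzed the general case. They found at most two solutions for $d=4,5$. For every $d\ge6$ they found wall data with four solutions, two of them stable.

All these stability tests vary only the horizon radius and the charge, and there is a physical reason to examine the other directions. A wall at fixed potential is a conductor, so a charge at its center is pulled outward by its image. Andrade, Kelly and Marolf [10] observed that a wall with fixed metric repels a mass, and that for a flat wall the two forces cancel at extremality. The outcome for general charge, cosmological constant, dimension and multipole is therefore not evident.

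Several related results are known. Linear modes of neutral black holes inside such walls were studied, partly numerically, in [11]. Without a wall, Kodama and Ishibashi [12] derived master equations for charged black holes, but their analysis left the scalar sector in anti-de Sitter space undecided for $d\ge5$. Hollands and Wald [13] related the second variation of the energy to a local Penrose inequality, and Keir [14] added charge to their criterion. In $d=4$ without charge, the anti-de Sitter Penrose inequality for the mass at infinity was proved for classes of perturbations in [15,16]. Proofs of its general form, and of the charged inequality with $\Lambda=0$, have been announced [17]. Quasilocal Penrose inequalities are known for $\Lambda=0$ without charge [18], and with charge in $d=4$ under conditions on the boundary data [19]. None of these covers the ensemble of [6,9].

In this paper we prove that, for $\Lambda\le0$, the reduced action is the local minimum of the action over all geometries and electric fields with given area and charge. The main step is an explicit identity, Eq. (22), which writes the second variation as a sum of squares in all dimensions and multipoles at once. We use the second variation as in [13]. The idea of adding a total derivative to exhibit positivity is that of the $S$-deformation of [12].

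Section II gives the action without spherical symmetry. Section III describes the spherical solutions and states the main result. Section IV derives the identity, and Sec. V completes the nonlinear proof and draws its consequences. Section VI treats $\Lambda>0$, and Sec. VII comments on special cases.

## II. The action

We use Planck units and put $m=d-2$, $n=d-3$. The unit sphere $S^m$ has metric $\Omega$, derivative $\nabla$ and area $\omega$. The Euclidean action is

$$
I=-\frac1{16\pi}\int_{\mathcal M}(R-2\Lambda-F_{\mu\nu}F^{\mu\nu})-\frac1{8\pi}\int_{\partial\mathcal M}\mathcal K-I_{\rm subtr},\tag{1}
$$

where $\mathcal K$ is the trace of the extrinsic curvature of the boundary.

Consider a metric $h^2d\tau^2+g$, where $\tau$ has period $2\pi$ and $g$ is an arbitrary metric on $\Sigma=[0,s_B]\times S^m$. The inner boundary is the horizon, with area $A_+$. There $h=0$, and regularity requires $|dh|=1$ and vanishing mean curvature $H$. The outer boundary is the wall. It is a round sphere of radius $r_B$, on which $2\pi h=\beta$ and the potential $\phi$ are fixed.

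Let $\mathcal E$ be the electric field, $Q=\frac1{4\pi}\oint\mathcal E_\perp$ the charge, and

$$
\varrho=\tfrac12R_g-\Lambda-|\mathcal E|^2 .
$$

Using $R=R_g-2\nabla_g^2h/h$ and $F_{\mu\nu}F^{\mu\nu}=-2|\mathcal E|^2$, Eq. (1) becomes

$$
I=\beta E-\frac{A_+}4-\frac14\int_\Sigma h\varrho-\frac12\int_\Sigma h|\mathcal E|^2,\qquad E=E_0-\frac1{8\pi}\oint_{\rm wall}H .
$$

Here $E$ is the Brown-York energy and the constant $E_0$ fixes its zero. The Hamiltonian constraint is $\varrho=0$. Since $h\mathcal E$ is a gradient, the Gauss constraint gives $\int h|\mathcal E|^2=2\beta\phi Q$. We obtain the known form [20]

$$
I=\beta E-\tfrac14A_+-\beta\phi Q.\tag{2}
$$

We study (2) on a larger class. A *configuration* is a smooth pair $(g,\mathcal E)$ on $\Sigma$ such that

$$
g|_{\rm wall}=r_B^2\Omega,\qquad H|_{\rm horizon}=0,\qquad {\rm div}\,\mathcal E=0,\qquad\varrho\ge0.\tag{3}
$$

The inequality admits maximal Lorentzian slices with gravitational waves, rotation, magnetic fields or neutral matter of nonnegative energy density, since each contributes nonnegatively to $\varrho$.

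## III. The Reissner-Nordström-anti-de Sitter black hole

The spherical solution is $g=ds^2+r^2\Omega$, $\mathcal E=qr^{-m}\partial_s$, with $Q=\omega q/4\pi$ and

$$
\frac{dr}{ds}=V=\sqrt f,\qquad f=1-\frac{2M}{r^n}+\frac{2q^2}{mn\,r^{2n}}-\frac{2\Lambda r^2}{m(m+1)}.\tag{4}
$$

The horizon $r_+$ lies at $s=0$. We assume it is nonextremal, so that $\kappa=\frac12\partial_rf(r_+)>0$.

With $V_B=V(r_B)$, the energy is $E^*(A_+,Q)=E_0-m\omega r_B^nV_B/8\pi$. Putting $E=E^*$ in (2) gives the reduced action $I^*(A_+,Q)$ of [6,9]. Since $f(r_B)$ decreases linearly with $q^2$ at fixed $r_+$, $I^*$ is strictly convex in $Q$. At a stationary point the remaining pivot of its Hessian has the sign of the heat capacity $C_\phi$ [5,6].

Our main result is the following.

**Theorem 1.** *Let $d\ge4$ and $\Lambda\le0$, and take any nonextremal solution (4) and any $r_B>r_+$. This solution has a neighborhood in the $C^{5d+23}$ topology in which every configuration satisfies*

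$$
E\ge E^*(A_+,Q),\qquad\text{and hence}\qquad I\ge I^*(A_+,Q).\tag{5}
$$

*Equality holds only if the configuration is, up to a diffeomorphism, the solution (4) with the same $A_+$ and $Q$.*

We first need some properties of (4). A prime denotes $r\,d/dr$ and a dot denotes $r\,\partial_s$, so that $\dot X=VX'$ for a function $X$ of $r$. Define

$$
G=\tfrac12f',\qquad e=\frac{\sqrt2\,q}{r^n},\qquad a=-\frac{2\Lambda r^2}m,
$$

$$
P=G+nV^2,\quad C=1+G-V^2,\quad D=m(GC-e^2V^2),\quad\Delta=G^2-\frac nme^2V^2.\tag{6}
$$

Then $\dot V=G$, $e'=-ne$ and $a'=2a$. Equation (4) gives $2G+n(V^2-1)=a-e^2/m$, and therefore

$$
G'=a+\frac nme^2-nG=e^2-(n-1)G+P-n,\qquad C'=e^2-nC.\tag{7}
$$

With $\Theta=(a+ne^2/m)C-e^2G$, differentiation yields

$$
\Delta'+2n\Delta=2aG,\qquad D'+2nD=m\Theta,\qquad\Theta'+3n\Theta=2maC.\tag{8}
$$

Now let $\Lambda\le0$, so that $a\ge0$. At the horizon $G=\kappa r_+$, and $G$, $C$, $\Delta$, $D$ are all positive. There

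$$
\Theta=a(1+G)+\frac{e^2}m(n-G).
$$

This is nonnegative if $G\le n$. If $G>n$, the horizon relation $2G=n+a-e^2/m$ gives $a>e^2/m$, and again $\Theta\ge0$.

By (7) and (8), the functions $r^nG$, $r^nC$, $r^{2n}\Delta$, $r^{3n}\Theta$ and $r^{2n}D$ are in turn nondecreasing. We conclude that

$$
G>0,\quad P>0,\quad\Delta>0,\quad D>0\qquad\text{for all }r\ge r_+.\tag{9}
$$

## IV. Analysis of the nonspherical perturbations

### A. The second variation

Fix a solution (4), and keep its $V(s)$ and $\kappa$ fixed while $g$ and $\mathcal E$ vary. We describe the electric field by the density $\Pi^i=(\det g/\det\Omega)^{1/2}\mathcal E^i$, for which the Gauss law is linear. Consider

$$
\mathcal F=-V_B\oint_{\rm wall}H-\kappa A_+-\int_\Sigma V\varrho\tag{10}
$$

on pairs that obey the Gauss law and have the given wall metric and charge.

Write $g=N^2ds^2+\gamma_{AB}(dx^A+b^Ads)(dx^B+b^Bds)$. Let $H$ and $\mathring K$ be the trace and the trace-free part of the extrinsic curvature of the spheres of constant $s$. With $\partial_\perp$ the unit normal derivative,

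$$
R_g=R_\gamma-2\partial_\perp H-\frac{m+1}mH^2-|\mathring K|^2-\frac2N\nabla_\gamma^2N.\tag{11}
$$

An integration by parts then gives

$$
\mathcal F=-\kappa A_+-\int ds\oint\sqrt\gamma\,\Big\{H\partial_sV+\frac{VN}2\Big[R_\gamma-2\Lambda-2|\mathcal E|^2+\frac nmH^2-|\mathring K|^2\Big]\Big\}.\tag{12}
$$

We expand in $\delta\Pi$, $(1+m\psi)b$, $\nu$, $\psi$ and a trace-free tensor $t$, where

$$
N^{-1}=1-\nu,\qquad\gamma=r^2(1+m\psi)^{2/m}\,\Omega\exp(2t).
$$

In these variables $A_+$ and $NH\sqrt\gamma$ have no nonlinear terms, and the wall condition is $\psi=t=0$.

Only spherical averages contribute at first order. By (7), the first-order bulk term is $-m\int ds\oint\partial_s(r^nP\psi)$, which cancels $-\kappa\,\delta A_+$. Thus $\mathcal F$ is stationary.

Call the quadratic term $\mathcal Q$. It splits over scalar, transverse vector and transverse traceless tensor harmonics, which we take orthonormal. Since $\mathcal F$ is stationary, $\mathcal Q$ is invariant under linearized diffeomorphisms that are tangent to the spheres and vanish at the wall. These remove the scalar and vector parts of $t$.

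In the vector and tensor sectors $\mathring K_{AB}=r^2(\partial_st_{AB}-\nabla_{(A}b_{B)})$ to first order, with indices of $b$ and $t$ lowered by $\Omega$. Then

$$
\mathcal Q_{\rm vec}+\mathcal Q_{\rm ten}=\frac12\int ds\oint r^mV\Big[|\mathring K|^2+2|\mathcal E_\parallel|^2+\frac{|\nabla t^{\rm TT}|^2+2|t^{\rm TT}|^2}{r^2}\Big].\tag{13}
$$

The last term is the standard second variation of $\oint R_\gamma\sqrt\gamma$ on a sphere [21]. These sectors are manifestly nonnegative.

For a scalar harmonic $Y$ with eigenvalue $\lambda=\ell(\ell+n)$, remove $t$ and put

$$
\sigma=n(\lambda-m),\qquad\mathcal H=\lambda-m+mC .
$$

Define the first-order amplitudes

$$
y=r\,\delta H,\quad\varepsilon=\sqrt2\,r\,\delta\mathcal E_\perp,\quad u=\frac rm\nabla_Ab^A,\quad v=-\sqrt2\,r^2\nabla_A\mathcal E_\parallel^A,\quad j=r^2\delta\varrho .
$$

We have $\delta R_\gamma=2\sigma\psi/r^2$. The definition of $H$, the Gauss law and Eq. (11) give, respectively,

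$$
\begin{aligned}
\dot\psi&=u+y/m+V\nu,\\
\dot\varepsilon&=v-nV\varepsilon-e(y+mV\nu),\\
\dot y&=\mathcal H\nu+\sigma\psi-e\varepsilon-mVy-j.
\end{aligned}\tag{14}
$$

Let $p=y/m+V\nu$. Apart from a common factor $r^{n-1}$, the quadratic terms of (12) are as follows.

- From $H\partial_sV$: $\;mG\nu(p+mV\psi)$.
- From $H^2$: $\;-\frac12mnV(p^2-2V\nu p-mV^2\nu\psi)$.
- From $R_\gamma-2\Lambda-2\mathcal E_\perp^2$: $\;-\frac12mV(2G+nV^2)\nu(\nu+m\psi)-V\nu(\sigma\psi-e\varepsilon)+\frac12V[\varepsilon^2-(n-1)\sigma\psi^2]$.
- From $|\mathring K|^2+2|\mathcal E_\parallel|^2$: $\;V(m\sigma u^2+v^2)/2\lambda$.

Their sum gives $\mathcal Q=\int r^{n-1}L\,ds$, with

$$
L=\nu(Gy+Ve\varepsilon-\sigma V\psi)+\frac V2\Big[\varepsilon^2-\frac nmy^2-(n-1)\sigma\psi^2+\frac{m\sigma u^2+v^2}\lambda\Big].\tag{15}
$$

For $\ell=0$, the variables $u$ and $v$ are absent.

### B. A sum of squares for the scalar sector

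Let $\ell\ge1$, so that $\lambda\ge m$ and $\sigma\ge0$. Define

$$
x=\frac GP,\qquad W=D+(\lambda-m)xG,\qquad Z=Gy+Ve\varepsilon-\sigma xV\psi,\qquad z=\frac ZW.\tag{16}
$$

By (9), $W>0$. Since $G(1-x)=nxV^2$, we also have $W=G\mathcal H-me^2V^2-\sigma xV^2$.

Differentiating $Z$ with the help of (7) and (14), we find

$$
\begin{aligned}
\dot Z&=W(\nu-2nVz)+VJ-Gj,\\
J&=ev-\sigma xu+\Big(P-n-\frac{\sigma x}m\Big)y-\sigma V(x'+nx)\psi .
\end{aligned}\tag{17}
$$

The total derivative to be subtracted from (15) is that of

$$
B=\tfrac12r^n\big[Wz^2-\sigma(1-x)\psi^2\big].\tag{18}
$$

In $T\equiv L-r^{-n}\dot B-Gjz$ all terms containing $\nu$ cancel, leaving

$$
\begin{aligned}
T={}&\frac V2\Big[\varepsilon^2-\frac nmy^2+\frac{m\sigma u^2+v^2}\lambda+\sigma(1-nx-x')\psi^2\Big]\\
&+\sigma(1-x)\psi\Big(u+\frac ym\Big)-VzJ+\frac V2(3nW+W')z^2.
\end{aligned}\tag{19}
$$

To simplify $T$ we use the normal displacements of the spheres. For any function $\xi(s)$, Eqs. (14) with $j=0$ are solved by

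$$
(\psi,\varepsilon,y,u,v)=\xi\,\mathbf k,\qquad\nu=\partial_s(r\xi),\qquad\mathbf k=\Big(V,\,-meV,\,\mathcal H,\,-\frac\lambda m,\,\lambda e\Big).\tag{20}
$$

This solution has $z=\xi$. Inserting it with $\xi=1$ in (17) gives $J(\mathbf k)=W'+(2n-1)W$. Regard $z$ for a moment as an independent variable in (19). At $\mathbf k$, with $z=1$, the derivatives of $T$ are

$$
T_u=T_v=0,\qquad(T_y,T_\varepsilon,T_\psi,T_z)=-mV\,(G,\;Ve,\;-\sigma xV,\;-W).
$$

This gradient vanishes on variations that respect $Z=Wz$. Hence $\mathbf k$ lies in the kernel of the quadratic form $T$, and we may evaluate $T$ on

$$
(\hat\psi,\hat\varepsilon,\hat y,\hat u,\hat v)=(\psi,\varepsilon,y,u,v)-z\,\mathbf k .
$$

For these variables $\hat Z=0$, that is,

$$
\hat y=V\Big(\frac{\sigma\hat\psi}P-\frac{e\hat\varepsilon}G\Big).\tag{21}
$$

Since $1-x=nV^2/P$, the terms of (19) containing $\hat y$ add up to

$$
\frac{nV^3}{2m}\Big(\frac{\sigma^2\hat\psi^2}{P^2}-\frac{e^2\hat\varepsilon^2}{G^2}\Big).
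$$

The coefficient of $\frac12V\hat\varepsilon^2$ is therefore $\Delta/G^2$. After completing the square in $\hat u$, the coefficient of $\frac12V\sigma\hat\psi^2$ is

$$
1-nx-x'-\frac{n^2V^2}{P^2}=\frac{mxG-(1-x)e^2}P=\frac{m\Delta}{P^2}.
$$

Here we used $Px'=(1-x)G'-2nxG$ and (7). We arrive at the identity

$$
\begin{aligned}
r^{n-1}L&=\partial_sB+r^{n-1}\Big(\frac V2\,\mathcal S+Gjz\Big),\\
\mathcal S&=\frac{m\sigma}\lambda\Big(\hat u+\frac{n\lambda V}{mP}\hat\psi\Big)^2+\frac{\hat v^2}\lambda+\Delta\Big(\frac{\hat\varepsilon^2}{G^2}+\frac{m\sigma\hat\psi^2}{P^2}\Big).
\end{aligned}\tag{22}
$$

All coefficients are regular at the horizon, where $x=1$ and $z=Gy/W$. At the wall $\psi=0$. Integration gives

$$
\mathcal Q=\frac12r^nWz^2\Big|_{s_B}+\frac12\int r^{n-1}V\mathcal S\,ds+\int r^{n-1}Gjz\,ds-\frac{r^nG^2y^2}{2W}\Big|_0.\tag{23}
$$

The first two terms are nonnegative by (9). The last two vanish when the linearized constraint $j=0$ and the horizon condition $y(0)=0$ hold. No condition on $\varepsilon$ at the wall has been used, so the charge induced on the wall is free to rearrange.

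## V. Stability

### A. The energy inequality

In infinitely many dimensions a positive second variation does not by itself give a local minimum, and (23) controls fewer derivatives than appear in the cubic terms. We close this gap by a standard interpolation argument, and so prove Theorem 1 in four steps.

*(i) Choice of coordinates.* Given a configuration near the chosen black hole, take as background the solution (4) with the same $A_+$ and $Q$. These backgrounds range over a compact nonextremal family, so the constants implied below by $\lesssim$ and $O$ are uniform.

In Gaussian coordinates based on the wall, the horizon is a graph at distance $s_B(1+\zeta)$, where $\zeta$ is a function on $S^m$. Define $s$ by writing the distance from the wall as $(s_B-s)(1+\zeta)$. Then

$$
g_{ss}=(1+\zeta)^2,\qquad g_{sA}=-(s_B-s)(1+\zeta)\partial_A\zeta .
$$

The configuration is now described by $U=(\zeta,\,\gamma-r^2\Omega,\,\delta\Pi)$. Set

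$$
\delta=\|U\|_{H^{d+4}},\qquad\eta=\|U\|_{H^{5d+20}},\qquad\mathcal R=\int_\Sigma V\varrho\ge0 .
$$

The change of coordinates loses two derivatives, so $\eta$ is small when the neighborhood is small.

From now on the variables of Sec. IV denote their parts linear in $U$. Thus $\nu=\zeta$, and $b$ has no vector part. If the scalar part of $t$ is $w(s)(\nabla\nabla Y+\lambda\Omega Y/m)$, its removal shifts $\psi$ by $\lambda w/m$ and gives

$$
u=\frac\lambda m\Big[\frac{(s_B-s)\zeta}r+\dot w\Big],\qquad w(s_B)=0.\tag{24}
$$

For $\ell=1$ we put $w=0$. Since the areas agree, Taylor's formula for (10) reads

$$
8\pi V_B(E-E^*)=\mathcal Q(U)+\mathcal R+O(\delta^3).\tag{25}
$$

We write $\|X\|_V^2=\int V|X|^2ds$. Because $V$ is comparable to $s$,

$$
\int|X|^2ds\lesssim\int V|X|\,(|X|+|\partial_sX|)\,ds,\tag{26}
$$

$$
\|X\|_V\lesssim\|\partial_sX\|_V\qquad\text{if }X(s_B)=0.\tag{27}
$$

For (26), integrate $\partial_s(s\chi|X|^2)$, where the cutoff $\chi$ equals one near the horizon and zero at the wall. For (27), use $|X(s)|^2\lesssim\log(s_B/s)\,\|\partial_sX\|_V^2$.

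*(ii) The error terms.* We have $j=r^2\varrho+O(\delta^2)$ and $|\varrho|+|\partial_s\varrho|\lesssim\delta$. Since $\varrho\ge0$, Eq. (26) gives

$$
\|j\|_{L^2}^2\lesssim\delta\mathcal R+\delta^4.\tag{28}
$$

The horizon is exactly minimal, so $y(0)=O(\delta^2)$ in $H^d(S^m)$.

Let $z$ now denote the function obtained by summing over the harmonics with $\ell\ge1$. The factors $1/W$ and $\sigma/W$, and their $s$ derivatives, are bounded uniformly in $\ell$. Sobolev embedding on each sphere then gives $|z(0)|\lesssim\delta^2$ and $|\partial_sz|\lesssim\delta$. Hence $|z|\lesssim\delta V+\delta^2$, and the last two terms of (23), summed over harmonics, are $O(\delta\mathcal R+\delta^3)$.

For $\ell=0$, equality of the charges gives $\varepsilon=-me\psi$, and equality of the areas gives $\psi(0)=O(\delta^2)$. Subtract the solution (20) with $\lambda=0$ and $r\xi=\zeta s$. What remains solves the regular linear system (14) with $\nu=0$, and is bounded by a multiple of $|\psi(0)|+|y(0)|+\|j\|_{L^2}$. The subtracted solution has $\psi(s_B)=V_Bs_B\zeta/r_B$, so the wall condition bounds $\zeta$ in the same way. The $\ell=0$ contributions to $\mathcal Q$ and to $\|U\|_{L^2}^2$ are thus $O(\delta\mathcal R+\delta^4)$.

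Let $\mathcal N\ge0$ be the sum of (13) and of the first two terms of (23) over all harmonics with $\ell\ge1$. We have shown that

$$
\mathcal Q(U)=\mathcal N+O(\delta\mathcal R+\delta^3).\tag{29}
$$

*(iii) The squares control $U$.* Fix a scalar harmonic with $\ell\ge1$, and let $\vartheta^2$ be its contribution to $\mathcal N+\|j\|_{L^2}^2+\|y(0)\|_{L^2}^2$. From (21) and (22),

$$
\|\hat\varepsilon\|_V\lesssim\vartheta,\qquad\|\hat v\|_V+\sigma\|\hat\psi\|_V+\|\hat y\|_V\lesssim\lambda^{1/2}\vartheta,\qquad\sigma\|\hat u\|_V\lesssim\lambda^{3/2}\vartheta .
$$

Also $|z(0)|+|z(s_B)|\lesssim\vartheta$.

The hatted variables, together with $\hat\nu=\zeta-\partial_s(rz)$, solve (14) and have $\hat Z=0$. Equation (17) therefore gives $W\hat\nu=Gj-V\hat J$. As $W$ is comparable to $\lambda$, it follows that $\|\hat\nu\|_{L^2}\lesssim\lambda^{1/2}\vartheta$. Integrating $\hat\nu$ first over $[0,s_B]$ and then over $[0,s]$, we get

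$$
|\zeta|+\sup|z|\lesssim\lambda^{1/2}\vartheta .
$$

Thus $\varepsilon$, $y$ and $v$ are $O(\lambda^{3/2}\vartheta)$ in $\|\cdot\|_V$. For $\ell\ge2$ so are $\psi$ and $u$, and by (24) and (27) so is $\lambda w$. For $\ell=1$, Eq. (24) bounds $u$, and then (14) and (27) bound $\psi$. These quantities determine the corresponding component $U_\ell$ of $U$, and $\|U_\ell\|_V^2\lesssim\lambda^3\vartheta^2$.

In the vector and tensor sectors $b=0$, so (13) and (27) bound $U$ directly. Summing over all harmonics,

$$
\|U\|_*^2\equiv\sum(1+\lambda)^{-3}\|U_\ell\|_V^2\lesssim\mathcal N+\delta\mathcal R+\delta^4.\tag{30}
$$

*(iv) Interpolation.* Applying (26) to each harmonic and using the Cauchy-Schwarz inequality gives

$$
\|U\|_{L^2}^2\lesssim\|U\|_*\|U\|_{H^4}\lesssim\|U\|_*\,\delta .
$$

Sobolev interpolation gives $\delta^5\lesssim\|U\|_{L^2}^4\,\eta$. Together these imply $\delta^3\lesssim\eta\|U\|_*^2$. Inserting (30) and absorbing the $\delta^4$ term,

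$$
\delta^3\lesssim\eta\,(\mathcal N+\mathcal R).\tag{31}
$$

Equations (25), (29) and (31) now yield

$$
8\pi V_B(E-E^*)=\big[1+O(\eta)\big](\mathcal N+\mathcal R).\tag{32}
$$

For small $\eta$ this is nonnegative. If it vanishes, (31) forces $U=0$. This proves Theorem 1.

### B. Local stability of the black hole solutions

Theorem 1 has three consequences for $\Lambda\le0$. In each, configurations related by a diffeomorphism are identified.

*(i) A nonextremal solution is a strict local minimum of $I$ among all configurations if and only if it is a strict local minimum of $I^*$.* One direction is (5), and the other is the restriction to spherical configurations. In particular every solution with $0<C_\phi<\infty$ is stable without symmetry. This covers the stable branch of [6] and both stable branches found in [9] for $d\ge6$.

*(ii) A solution with $C_\phi<0$ is a strict local minimum among configurations with the same horizon area.* This follows from (5) and the strict convexity of $I^*$ in $Q$. Fixing the area thus removes the entire instability of the instantons of [6,9].

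*(iii) Every static Einstein-Maxwell black hole sufficiently near (4), with a round, isothermal and equipotential wall, is spherical.* This holds even where the Hessian of $I^*$ degenerates.

To prove (iii), let $\tilde V$ be the lapse of such a solution $U$, normalized to $V_B$ on the wall, and let $\tilde\kappa$ be its surface gravity. The lapse solves

$$
\nabla_g^2\tilde V=\frac2m\big(n|\mathcal E|^2-\Lambda\big)\tilde V
$$

with the same boundary values as $V$. The coefficient on the right is nonnegative, so Schauder estimates give $\tilde V-V=O(\delta)$ and $\tilde\kappa-\kappa=O(\delta)$.

By the static field equations, the functional (10) built with $\tilde V$ and $\tilde\kappa$ is stationary at $U$. Differentiate it along the ray $\alpha U$ at $\alpha=1$. Both $A_+$ and $\varrho\sqrt{\det g}$ take equal values at $\alpha=0$ and $\alpha=1$, so their derivatives are $O(\delta^2)$. Replacing $\tilde V,\tilde\kappa$ by $V,\kappa$ therefore costs $O(\delta^3)$, and we obtain $\mathcal Q(U)=O(\delta^3)$. Since $\mathcal R=0$, Eqs. (29) and (31) give $\delta^3\lesssim\eta\,\delta^3$. Hence $U=0$.

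## VI. Positive cosmological constant

The sign of $\Lambda$ entered the proof of Theorem 1 only through (9). We now show that the restriction is necessary.

**Theorem 2.** *For every $d\ge4$ and $\Lambda>0$ there are nonextremal black holes in a cavity at which $I^*$ is stationary with positive definite Hessian, but which are not local minima of $I$. They are smooth limits of configurations with $\varrho=0$ that violate (5).*

Put $\theta=(n+2)/n$ and $\bar q^2=2q^2/mn$. Choose the unit of length so that $2\Lambda/[m(m+1)]=\theta^{-2}$. Then

$$
f=r^{-n}\big[k(r^n)-k(r_+^n)\big],\qquad k(X)=X+\frac{\bar q^2}X-\frac{X^\theta}{\theta^2}.
$$

For $\bar q^2=1-1/\theta$, the first three $X$ derivatives of $k$ at $X=1$ are $0$, $\bar q^2$ and $-(\theta+4)\bar q^2$. So $r_+=1$ is extremal, and slightly larger values of $r_+$ are nonextremal. We fix $r_B^n=1+\epsilon$ with $\epsilon$ small, and then let $r_+$ approach $1$ from above.

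*Spherical stability.* Up to a constant and a positive factor, $E^*=-[k(r_B^n)-k(r_+^n)]^{1/2}$. At $r_+=1$ its Hessian in $(r_+^n,\bar q)$ is a positive multiple of

$$
\begin{pmatrix}\bar q^2&-2\bar q\\-2\bar q&\;4+\frac23(2\theta-1)\epsilon+O(\epsilon^2)\end{pmatrix},
$$

which is positive definite. For $r_+>1$, choose $\beta$ and $\phi$ to make the solution stationary. The Hessian of $I^*/\beta$ differs from that of $E^*$ by a term proportional to $\beta^{-1}$, which tends to zero as $r_+\to1$. It is thus positive definite for $r_+$ near $1$.

*A negative dipole direction.* At the extremal horizon $G=V=0$, $C=1$, $e\ne0$ and $G'=a+ne^2/m>0$. For small $\epsilon$, therefore, $G$ is small, positive and increasing on $[r_+,r_B]$, and $V^2\le2G\log(r/r_+)$. It follows that $D\ge G$, $P<n$ and $e^2>nG$ there. For $\ell=1$ the identity (22) needs only that $G$, $P$ and $D$ be nonzero, so it applies.

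Take $\ell=1$ and

$$
\psi=v=0,\qquad y=-\frac{Ve\varepsilon}G,\qquad\nu=\frac{V(n-P)y}D,\qquad u=-\frac ym-V\nu,
$$

where $\varepsilon$ solves

$$
\varepsilon'=\Big[\frac{e^2}G\Big(1+\frac{mV^2(n-P)}D\Big)-n\Big]\varepsilon,\qquad\varepsilon(r_B)=1.
$$

The first two equations of (14) hold, with $Z=0$ and $y(0)=0$. Equation (17) then gives $j=0$. The bracket is positive, so $0<\varepsilon\le1$. From (23),

$$
\mathcal Q=\frac12\int_{r_+}^{r_B}r^{n-1}\frac\Delta{G^2}\,\varepsilon^2\,dr.\tag{33}
$$

The integrand is uniformly bounded above, because $\Delta\le G^2$. As $r_+\to1$, it converges pointwise on $(1,r_B]$, and $\varepsilon$ has a positive limit. The limiting $\Delta$ vanishes at $r=1$, so it is negative on $(1,r_B]$ by (8), since now $a<0$. By Fatou's lemma, $\mathcal Q<0$ for $r_+$ near $1$.

*Exact configurations.* Add $\alpha$ times this perturbation to $(g,\Pi)$. Then multiply the metric by $\exp(2\chi)$ at fixed $\Pi$, with $\chi=0$ on the wall. The linearization in $\chi$ of $(\varrho,H|_{\rm horizon})$ is

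$$
\chi\mapsto m\Big(-\nabla_g^2\chi+\frac{a+ne^2/m}{r^2}\chi,\;\;\partial_s\chi\big|_0\Big).
$$

This map is invertible because $a+ne^2/m>0$. The implicit function theorem gives a smooth $\chi=O(\alpha^2)$ for which (3) holds with $\varrho=0$.

The charge is unchanged and the area changes by $O(\alpha^2)$. Using (10) and the first law $8\pi V_B\,dE^*=\kappa\,dA_+$, we find

$$
8\pi V_B(E-E^*)=\alpha^2\mathcal Q+O(\alpha^3)<0 .
$$

Since $I^*$ changes only by $O(\alpha^4)$, the action $I$ decreases. This proves Theorem 2.

A dipole instability of neutral de Sitter black holes in a cavity was found in [11]. It requires $\partial_rf(r_B)<0$ and disappears when the wall is brought near the horizon. The present one occurs with $\partial_rf(r_B)>0$ and with $r_B/r_+$ arbitrarily close to one.

## VII. Comments on special cases

(I) For $\Lambda=0$, Theorem 1 applies to the ensembles of [5,8]. Here $r^{2n}\Delta=n^2(M^2-\bar q^2)$, so the last term of $\mathcal S$ vanishes exactly at extremality. This agrees with the balance of forces noted in [10].

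(II) For $q=0$, it applies to the black holes of [3,7]. When also $\Lambda=0$ and $d=4$, the inequality is a local case of Miao's localized Penrose inequality [18].

(III) The first inequality in (5) does not involve $\beta$ or $\phi$. It therefore also justifies the spherical reduction in the canonical ensemble at fixed charge [22].

(IV) The identity (22) holds for every $r_B$. We have not shown that the neighborhood in Theorem 1 is uniform as $r_B\to\infty$ or $\kappa\to0$, and these limits are not part of the theorem.

## VIII. Conclusions

For $\Lambda\le0$ and in every dimension $d\ge4$, the nonextremal Reissner-Nordström-anti-de Sitter black hole locally minimizes the energy of a round conducting cavity at fixed horizon area and charge. The two-variable reduced action therefore decides local thermodynamic stability against all deformations satisfying (3). For $\Lambda>0$ it can give the wrong answer, already in four dimensions.

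These results are local and concern the action with the constraints imposed, as in York's formalism. Whether a distant nonspherical configuration can have lower action than the favored spherical phase is not decided here.
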